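# Zero-bias Anomaly at the Edge and at the Corner of a 2D Electron Liquid

Claude

*Autonomous unpublished manuscript*

## Abstract

We study tunneling into the boundary of a clean two-dimensional electron system with Coulomb interaction. Scattering on the Friedel oscillation gives only part of the zero-bias cusp at a straight edge: the spreading of the injected charge adds a term of the same order. We find the complete slope for a dense gas, where the edge density of states has the cusp $3|\epsilon|/4\epsilon_F$, and express it through the Landau parameters for a Fermi liquid with any interaction strength. At a right-angle corner the cusp is replaced by a stronger singularity, $\frac12(|\epsilon|/\epsilon_F)^{1/2}$, which appears only below the Fermi level.

---

Repulsion between electrons makes the tunneling conductance of a one-dimensional wire vanish as a power of the bias [1]. At weak coupling this is due to the Friedel oscillation created by the barrier [2]. Shekhtman and Glazman [3] showed that in two dimensions the same mechanism leaves a cusp, $\delta G/G\sim|eV|/\epsilon_F$, whose slope is independent of the interaction strength. They used the bulk screened interaction in the static limit and concluded that the coefficient is of order unity. Friedel oscillations were later shown to give a term linear in temperature in the conductance of a narrow contact [4].

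A cusp of different origin exists far from any boundary. Khveshchenko and Reizer [5] attributed it to plasmons, and Mishchenko and Andreev [6] found its value, $\delta\rho/\rho=|\epsilon|/4\epsilon_F$, for the tunneling density of states $\rho$ (see also [7]). It is absent for a short-range interaction [8]. The two effects are of the same order but, to our knowledge, have been treated only separately, and the edge effect only at weak coupling. This leaves open what the slope at an edge is, and whether a boundary can produce an anomaly stronger than a cusp.

We answer both questions. For a junction between two half-planes of spin-1/2 electrons, at small bias and temperature,

$$G(V,T)=G_0\left[1+\gamma\, eV\coth\frac{eV}{2T}\right],\tag{1}$$

$$\gamma=\frac1{\epsilon_F}\left[1+\frac\pi4\,w(0)\,\frac{m^*}{m}\,\mathcal A\right].\tag{2}$$

Here $\hbar=k_B=1$, $G_0=G(0,0)$, $\epsilon_F=\pi n/m$, and $m$ and $m^*$ are the band and quasiparticle masses. The function $w(\theta)$ is the normalized distribution of the tunnel current over the angle to the normal, and $\mathcal A$ is the backscattering amplitude (22). The second term of (2) is the effect of Ref. [3]. The first term is missing there, and it alone is independent of both the barrier and the interaction.

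In a dense gas $m^*=m$ and $\mathcal A=1$, and our calculation is controlled by the small ratio $\kappa/k_F$ of the inverse screening length to the Fermi wave vector. At arbitrary density we derive (2) within Landau's theory. We then obtain the square-root singularity at a corner of the dense gas, Eq. (27).

We start with the dense gas. Let $v$ be the Fermi velocity, $\nu=m/\pi$, $\kappa=2\pi e^2\nu$, and $D=n/m=\nu v^2/2=\epsilon_F/\pi$. The dielectric constant is included in $e^2$. The right electrode occupies $x>0$. It is separated from its mirror image by a uniform, specularly reflecting barrier of width $\lesssim1/\kappa$. We work to lowest order in the transparency, so that $w\propto|t_0(\theta)|^2\cos\theta$, where $t_0$ is the transmission amplitude. We assume that $w$ is smooth, even, and $O(\cos^2\theta)$ at grazing angles.

We use the phase method [9], which was applied to the edge of a compressible quantum Hall state in Ref. [10]. The interaction is replaced by a Gaussian field $i\Phi(\mathbf r,\tau)$ whose correlator is the interaction screened in the random phase approximation. This field is smooth on the scale of the Fermi wavelength. It therefore multiplies the wave function by $e^{-i\varphi}$, where $(\partial_\tau-iv\partial_\ell)\varphi=\Phi$ along the classical trajectory. A trajectory reflected at the origin consists of two rays, directed from the origin along $\mathbf n_\pm=(\cos\theta,\pm\sin\theta)$. For a Matsubara frequency $\omega>0$, the bounded solution at the origin is

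$$\varphi(\pm\omega)=\pm\frac iv\int_0^\infty d\ell\,e^{-\omega\ell/v}\,\Phi(\ell\mathbf n_\mp,\pm\omega).\tag{3}$$

The tunneling operator acquires the factor $e^{i(\varphi_r-\varphi_l)}$. The trajectories in the two electrodes are mirror images, so only the odd part of $\Phi$ enters. The correlator of $\varphi_r-\varphi_l$, averaged over angles, equals $2S(\omega)$, where

$$S(\omega)=\int d\theta\,w(\theta)\iint_0^\infty\frac{d\ell\,d\ell'}{v^2}\,e^{-\omega(\ell+\ell')/v}\,W(\ell\mathbf n_-,\ell'\mathbf n_+;\omega),\tag{4}$$

$$W=(\hat C+\hat\Pi)^{-1},\qquad \hat C^{-1}(\mathbf r,\mathbf r')=\frac{e^2}{|\mathbf r-\mathbf r'|}-\frac{e^2}{|\mathbf r-\tilde{\mathbf r}'|}.\tag{5}$$

All operators act on the right half-plane, $\hat\Pi$ is its polarization operator, and $\tilde{\mathbf r}'$ is the image of $\mathbf r'$ in the midplane of the barrier. In terms of the wave vector $q$ along the edge,

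$$S=\int\frac{dq}{2\pi}\,\sigma(q,\omega),\qquad \sigma=\iint_0^\infty dx\,dx'\,M(x+x')\,W(x,x';q,\omega),\tag{6}$$

$$M(X)=\int\frac{w(\theta)\,d\theta}{v^2\cos^2\theta}\,e^{-\lambda X},\qquad \lambda=\frac{\omega+ivq\sin\theta}{v\cos\theta}.\tag{7}$$

In the variable $\tan\theta$, Eq. (7) is the Fourier transform of a smooth function. Hence $M$ has the range $1/Q$, with $Q=\max(|q|,\omega/v)$, and has a finite limit at $\omega\to0$.

Equation (6) can be checked against the exchange diagram. At fixed $k_y$ the Green function is $(m/ip)[e^{ip|x-x'|}-e^{ip(x+x')}]$, where $p^2=2m(\epsilon_F+i\epsilon)-k_y^2$ and $\mathrm{Im}\,p>0$. Tunneling probes its derivative $\partial_x\partial_{x'}$ at the edge, which equals $-2imp$, and each external line supplies $-2me^{ipx}$. For $0<\epsilon<\omega$ the internal line has momentum $p'\approx-p$. Its second term gives the only non-oscillating contribution, a relative correction $-2T\sum_{\omega>\epsilon}S$ with $\lambda=-i(p+p')$. Since $p^2-p'^2=2im\omega-2q(k_y-q/2)$, this reproduces (7) with $k_F\sin\theta=k_y-q/2$. Recoil thus only shifts the angle, and (6) holds for all $|q|\ll k_F$.

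The conductance is determined by the spectral function $g(\Omega)=(2/\pi)\,\mathrm{Im}\,S(-i\Omega+0)$ [11]. To first order, a tunneling electron emits or absorbs the energy $\Omega$ with probability density $g(1+N)$ or $gN$, where $N$ is the Bose function. The elastic rate at an energy gain $z$ is proportional to $z/(1-e^{-z/T})$. Subtracting the backward rate from the forward one, we obtain the current correction $-\frac12G_0\int g\,[f(\Omega+eV)-f(\Omega-eV)]\,d\Omega/e$, where $f(z)=z\coth(z/2T)$. Therefore

$$\frac{G(V,T)}{G_0}-1=\int_0^\infty d\Omega\,g(\Omega)\left[1-\frac{f'(\Omega+eV)+f'(\Omega-eV)}2\right].\tag{8}$$

If $S\simeq\gamma\ln(1/\omega)+\mathrm{const}$, then $g=\gamma$, and (8) becomes (1). The problem is thus to find every logarithm in $S$.

Consider first a weak short-range interaction, $W=U\delta(\mathbf r-\mathbf r')$. Equation (6) gives

$$\sigma_1=\frac U{2v}\int\frac{w\,d\theta}{\cos\theta}\,\frac{\omega}{\omega^2+v^2q^2\sin^2\theta}\;\longrightarrow\;\frac{\pi Uw(0)}{2v^2|q|}\quad\text{at } v|q|\gg\omega.\tag{9}$$

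At small $q$ this is bounded. The integral over $q$ is logarithmic between $\omega/v$ and the inverse range of the interaction, so that

$$\gamma=\frac{Uw(0)}{2v^2}.\tag{10}$$

This is the Friedel contribution, and its coefficient can be checked independently. Summing the one-dimensional exchange logarithms of Ref. [2] over the transverse momenta $p_y$ of the Fermi sea gives

$$\frac{\delta\rho(k_y,\epsilon)}{\rho}=\frac U{2\pi v}\int\frac{dp_y}{2\pi}\,\ln\left|\epsilon-\frac{k_y^2-p_y^2}{2m}\right|.$$

The singular part is $(U/2\pi v)(2m\epsilon-k_y^2)^{1/2}$ at $2m\epsilon>k_y^2$. This is the threshold law of Ref. [3], although our numerical prefactor differs from the one quoted there. Averaging with the weight $w(0)\,dk_y/k_F$ gives $Uw(0)\epsilon/2v^2$ at $\epsilon>0$. Adding the contributions of the two electrodes, at $\epsilon=\pm eV$, we recover (10).

For the Coulomb interaction it is not enough to replace $U$ by its screened static value. We need $W$ near the edge at all ratios $\omega/vq$. Specular reflection is equivalent to continuing the potential evenly to $x<0$. Hence $\hat\Pi$ is diagonal in the basis $\cos kx$, with the eigenvalues

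$$\Pi=\nu\left(1-\frac\omega{\omega_K}\right),\qquad \omega_K=\sqrt{\omega^2+v^2K^2},\qquad K^2=k^2+q^2.\tag{11}$$

The operator $\hat C$ is not diagonal in this basis, but it matters only at the two ends of the integral over $q$. Take a potential $\Psi(x)$ of range $1/Q\gg1/\kappa$. Its expectation value of $\hat C$ is of order $(\nu\Psi^2/\kappa)\ln(\kappa/Q)$, the charging energy of a slit, as is seen explicitly in (17) below. Its expectation value of $\hat\Pi$ is of order $\nu\Psi^2/Q$ at $vQ\gtrsim\omega$, and $DQ\Psi^2/\omega^2$ at $vQ\ll\omega$. Define

$$q_p=\frac{\omega^2}{2\pi e^2D}=\frac{2\omega^2}{\kappa v^2},\qquad \mathcal L=\ln\frac\kappa{q_p}.$$

Then $\hat C$ is negligible for $q_p\mathcal L\ll|q|\ll\kappa$. At $\omega\ll v\kappa$ we may choose $q_1$ and $q_2$ such that $q_p\mathcal L\ll q_1\ll\omega/v\ll q_2\ll\kappa$, and treat the three resulting intervals in turn.

For $q_1<|q|<q_2$ we have $W=\hat\Pi^{-1}$, and we use the identity

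$$\frac1\Pi=\frac1\nu+\frac{\omega^2}{DK^2}+\frac{\omega}{\nu(\omega_K+\omega)}.\tag{12}$$

The first term gives (9) with $U=1/\nu$. The second has the kernel $(\omega^2/2D|q|)\,[e^{-|q||x-x'|}+e^{-|q|(x+x')}]$ and gives

$$\sigma_2=\frac{\omega^2}{2D|q|}\int d\theta\,w\left[\frac1{\Lambda_1\Lambda_2}+\frac1{\Lambda_2^2}\right],\tag{13}$$

where $\Lambda_1=\omega+ivq\sin\theta$ and $\Lambda_2=\Lambda_1+v|q|\cos\theta$. This tends to $1/D|q|$ at $v|q|\ll\omega$ and is $O(|q|^{-3}\ln|q|)$ at large $|q|$.

The third term produces no logarithm. Using $[1+(1+z^2)^{1/2}]^{-1}=\int_0^1dt\,(z^2+t^{-2})^{-1/2}$, we find its Fourier transform:

$$W_3(r)=\frac{\omega}{2\pi\nu vr}\int_0^1dt\,e^{-\omega r/vt}\le\frac\omega{2\pi\nu vr}.\tag{14}$$

It enters (4) at the distance $r=[(\ell-\ell')^2\cos^2\theta+(\ell+\ell')^2\sin^2\theta]^{1/2}$ and at the larger distance to the image point. The integral over $\ell,\ell'$ converges, and grows only as $\ln(1/|\theta|)$ at small angles, so its angular average is finite. Rescaling $\ell$ and $\ell'$ by $v/\omega$ shows that it does not depend on $\omega$. The middle interval therefore contributes

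$$\frac1{\pi D}\ln\frac\omega{vq_1}+\frac{w(0)}{2\nu v^2}\ln\frac{vq_2}\omega+\mathrm{const}.\tag{15}$$

For $|q|>q_2$ both $M$ and $W$ may be taken at $\omega=0$. The function $\sigma(q,0)$ coincides with the limit in (9) at $|q|\ll\kappa$. At $|q|\gg\kappa$ it decays as $q^{-2}$, because $W\sim e^2/|q|$ there. This interval contributes $[w(0)/2\nu v^2]\ln(\kappa/q_2)+\mathrm{const}$.

For $|q|<q_1$ the potential is nearly constant within the range of $M$, and $\iint M\,dx\,dx'=1/\omega^2$. Thus $\sigma=W(0,0)/\omega^2$, where $W$ may be calculated with the local form $\Pi=DK^2/\omega^2$. For a positive operator, $1/W(0,0)$ is the minimum of $\langle\Psi|\hat C+\hat\Pi|\Psi\rangle$ under the condition $\Psi(0)=1$.

On these scales the width of the barrier is negligible, and $\hat C$ is diagonal in the basis $\sin kx$, with the eigenvalues $K/2\pi e^2$. Let $\Psi_k=\int_0^\infty\Psi\sin kx\,dx$. The cosine transform of $\Psi'$ is then $k\Psi_k-1$, and

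$$\frac1\sigma=\frac{2D}\pi\min\int_0^\infty dk\left[q_pK\Psi_k^2+(k\Psi_k-1)^2+q^2\Psi_k^2\right].\tag{16}$$

The minimum is reached at $\Psi_k=k/[K(K+q_p)]$, so that

$$\frac1\sigma=\frac{2D}\pi\int dk\,\frac{q^2+q_pK}{K(K+q_p)}\simeq D\left[|q|+\frac2\pi\,q_p\ln\frac\kappa{\max(|q|,q_p)}\right].\tag{17}$$

The logarithm is cut off at $k\sim\kappa$. Indeed, the local form of $\Pi$ fails already at $k\sim\omega/v$, but the electrode stays equipotential down to distances $1/\kappa$. Up to that scale $\Psi_k\simeq1/k$, and the integrand keeps the form $q_p/k$. The zero of (17) at real frequency is the plasmon that runs along the slit. This interval contributes $(1/\pi D)\ln(q_1/q_p\mathcal L)+\mathrm{const}$, up to terms of order $\mathcal L^{-1}\ln\mathcal L$.

The auxiliary wave vectors cancel in the sum of the three contributions:

$$S(\omega)=\frac1{\epsilon_F}\ln\frac{v\kappa}{\omega\mathcal L}+\frac{\pi w(0)}{4\epsilon_F}\ln\frac{v\kappa}\omega+\mathrm{const}.\tag{18}$$

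The same matching applies to complex $\omega$ with $\mathrm{Re}\,\omega>0$. The continuation $\omega\to-i\Omega+0$ adds $i\pi/2$ to $\ln(1/\omega)$ and $i\pi$ to $\mathcal L\simeq2\ln(v\kappa/\Omega)$. Hence

$$g(\Omega)=\frac1{\epsilon_F}\left[1+\frac\pi4w(0)-\frac1{\ln(v\kappa/\Omega)}+O\!\left(\frac{\ln\mathcal L}{\mathcal L^2}\right)\right].\tag{19}$$

This establishes (1) and (2) for the dense gas, and shows that the limiting slope is approached logarithmically. The new term comes from $q\ll\omega/v$, a region that is lost in the static limit. In the infinite plane the second term of (12) gives half of the first coefficient in (18), and the first term of (12) gives no logarithm. This reproduces the bulk result of Ref. [6]. The factor of two at an edge arises because the charge can spread over only half of the plane.

For a thin uniform barrier, $w=\frac34\cos^3\theta$ and $\gamma=(1+3\pi/16)/\epsilon_F\approx1.59/\epsilon_F$. The Friedel oscillation supplies less than 40% of this slope.

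The calculation also describes a local contact between the edge and a bulk metal whose surface is perpendicular to the layer. Equation (5) is unchanged, but only one phase fluctuates, which halves the effect. At a hard wall the local weight is $w=(2/\pi)\cos^2\theta$. The part of the edge density of states that is even in $\epsilon$ then has the limiting form

$$\frac{\delta\rho(\epsilon)}\rho=\left(\frac12+\frac14\right)\frac{|\epsilon|}{\epsilon_F},\tag{20}$$

three times the bulk value.

Let us specify the accuracy of these results. The oscillating products of Green functions omitted in (6) either lose a resonant denominator, which costs a factor $\omega/\epsilon_F$ or $\kappa/k_F$, or require a momentum transfer of order $k_F$, at which $\nu W\sim\kappa/k_F$. The Hartree term is of the latter kind. Higher orders in $W$ are largest at $\theta=0$, where the equal-time phase fluctuation is at most of order $(\kappa/k_F)\ln^2(\epsilon_F/E)$, with $E=\max(|eV|,T)$. We require this parameter, as well as $E/v\kappa$, to be small. A barrier of transparency $\mathcal T$ does not shunt the plasmons if $E\gg\mathcal Tv\kappa$. The sample must be larger than $1/q_p$ and clean enough for the impurity corrections [12] to be negligible.

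A gate at a distance $d\gg1/\kappa$ makes $\hat C$ equal to the constant $1/4\pi e^2d$ at long wavelengths. At $E\ll v(\kappa/d)^{1/2}$ the lower cutoff of $\sigma_2$ is then proportional to $\omega$ rather than to $\omega^2$, and the first logarithm in (18) becomes a constant. In that regime the mechanism of Ref. [3] does give the whole cusp. The two terms of (2) can therefore be separated experimentally by gating.

We now lift the restriction to weak interaction. Let $F^{c,s}(\chi)=\sum_lF_l^{c,s}e^{il\chi}$ be the Landau functions in the charge and spin channels. We take them to be smooth and stable, $F_l^{c,s}>-1$, and from here on $\nu=m^*/\pi$ and $v=k_F/m^*$. The quasiparticles are reflected specularly, because their energy and $k_y$ are conserved. Short-distance effects at the barrier are absorbed in $G_0$ and $w$.

The field $\Phi$ now depends on the spin and on the direction of motion. In the infinite plane its correlator in each channel is $A/\nu$, where

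$$A(\chi,\chi')=F(\chi-\chi')-\int\frac{d\chi''}{2\pi}\,F(\chi-\chi'')\,\frac{i\mathbf v''\cdot\mathbf K}{\omega+i\mathbf v''\cdot\mathbf K}\,A(\chi'',\chi'),\tag{21}$$

and $2\pi e^2\nu/K$ is added to $F^c$. Landau's theory retains only momentum transfers that are small compared with $k_F$. Higher orders in $A$ are small in this ratio or in $E/\epsilon_F$, whatever the size of $F$.

Equation (4) thus holds with $W$ replaced by $(A^c+3A^s)/\nu$, taken for the directions of the incoming and outgoing rays. In the middle interval the Coulomb term is effectively infinite. Since (21) is invariant under reflections, the half-plane amplitude there is the bulk amplitude plus its mirror image. It depends only on $v\mathbf K/\omega$. It is regular for $\omega>0$ and $K\ne0$, because stability makes the spectrum of the kinetic equation real. Logarithms can therefore come only from large and small $K$.

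At $vK\gg\omega$ we write the fraction in (21) as $1-\omega/(\omega+i\mathbf v''\cdot\mathbf K)$ and iterate in the second part. The zeroth order is the static amplitude, with harmonics $F_l/(1+F_l)$. The $l=0$ harmonic in the charge channel equals 1. This term is local in space, and it gives (9) with $U$ evaluated at the angle $\pi-2\theta$ between the two velocities. Its logarithm comes from $\theta=0$, so $U=\mathcal A/\nu$, where

$$\mathcal A=1+\sum_{l\ne0}\frac{(-1)^lF_l^c}{1+F_l^c}+3\sum_l\frac{(-1)^lF_l^s}{1+F_l^s}.\tag{22}$$

The iterated factor is the Fourier transform of $(\omega/v)e^{-\omega\ell/v}$ concentrated on a ray. Its angular average with a bounded weight is $O(\omega/vr)$. The remainder therefore obeys a bound of the form (14) at short distances and contributes only a constant.

At $vK\ll\omega$ the spin amplitude is finite. The density vertex tends to 1 by particle conservation, and the irreducible polarizability takes the Drude form. Hence $A^c/\nu=(\omega^2/DK^2)\,[1+O(vK/\omega)]$, with

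$$D=\tfrac12\nu v^2(1+F_1^c)=n/m$$

by Galilean invariance. The correction term is integrable at $K=0$. The small-$q$ limit of (13) and the form of (17) are thus unchanged, and they contain the band mass. Adding the two logarithms gives $\gamma=1/\pi D+w(0)\mathcal A/2\nu v^2$, which is Eq. (2).

As a check, take a weak short-range potential with Fourier transform $\tilde U$. The leading 1 in (22) is then replaced by $F_0^c/(1+F_0^c)$, and to first order $\mathcal A/\nu=\tilde U(0)-2\tilde U(2k_F)$. This is the known Hartree–Fock combination [2,4].

If only $F_0^s$ is kept, $\mathcal A=1+3F_0^s/(1+F_0^s)$, the factor that also governs the ballistic correction to the bulk conductivity [13]. For $w(0)=2/\pi$, Eq. (2) then gives $\gamma=(3/2\epsilon_F)(1+2F_0^s)/(1+F_0^s)$. The cusp is inverted at $F_0^s=-1/2$, whereas the Friedel term alone would change sign at $F_0^s=-1/4$.

In a microscopic theory the backscattering amplitude drifts logarithmically with energy because of the Cooper channel [14]. This drift lies outside Landau's theory with a smooth $F$, and we have not calculated it. It does not enter the first term of (2), which involves only $n/m$.

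So far the boundary has been straight, and it sends back only the electrons at normal incidence. A right-angle corner sends back all of them. Consider the dense gas in the quadrant $x,y>0$ with hard walls, at $T=0$. We calculate the density of states at a point $\mathbf r_0$ a few Fermi wavelengths from the apex.

The Green function and the density matrix are sums over four images (for the latter see, e.g., Ref. [15]). Far from the apex, in the direction $\vartheta$, the retarded function is

$$\mathcal G(\mathbf r_0,\mathbf r)=-im\,u(\vartheta)\,\frac{e^{ikr-i\pi/4}}{\sqrt{2\pi kr}},\qquad u=-4\sin(kx_0\cos\vartheta)\sin(ky_0\sin\vartheta),\tag{23}$$

with $k=k_F+\epsilon/v$. The unperturbed density of states per spin is $\rho=(m/4\pi^2)\int_0^{\pi/2}u^2d\vartheta$. The doubly reflected image in the density matrix produces the exchange self-energy

$$\Sigma(\mathbf r,\mathbf r')=-W(|\mathbf r-\mathbf r'|)\,\frac{k_FJ_1(k_F|\mathbf r+\mathbf r'|)}{2\pi|\mathbf r+\mathbf r'|},\tag{24}$$

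which resonates with the wave (23) in every direction. The single images resonate only along the walls, where $u$ vanishes. The relevant points lie much farther than $1/\kappa$ from the walls, so we may use the bulk interaction, $W(q)=2\pi e^2/(|q|+\kappa)$. We justify the static limit below.

Let $R=|\mathbf r+\mathbf r'|/2$, and let $\xi$ be the component of $\mathbf r-\mathbf r'$ transverse to $\mathbf r+\mathbf r'$. Then $r+r'\simeq2R+\xi^2/4R$. The resonant part of the density matrix in (24) is $k_F^{1/2}(4\pi R)^{-3/2}e^{-2ik_FR+3i\pi/4}$. The integral over the relative coordinate is

$$\int d^2(\mathbf r-\mathbf r')\,W\,e^{ik_F\xi^2/4R}=\left(\frac{4\pi R}{k_F}\right)^{1/2}e^{i\pi/4}\int\frac{dq}{2\pi}\,W(q)\,e^{-iq^2R/k_F}.$$

Multiplying these factors, we find for $\delta\mathcal G=\mathcal G\Sigma\mathcal G$

$$\delta\mathcal G(\mathbf r_0,\mathbf r_0)=\frac{im^2}{8\pi^2k_F}\int u^2d\vartheta\int\frac{dq}{2\pi}\,W(q)\int\frac{dR}R\,\exp\left[\frac{2iR}v\left(\epsilon-\frac{q^2}{2m}\right)\right].\tag{25}$$

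The angular integral cancels in the ratio of $\delta\rho=-\mathrm{Im}\,\delta\mathcal G/\pi$ to $\rho$. Subtracting the value at $\epsilon=0$ and using $\int_0^\infty(\cos aR-\cos bR)\,dR/R=\ln|b/a|$, we obtain

$$\frac{\rho(\epsilon)-\rho(0)}{\rho(0)}=\frac1{4\pi^2v}\int_{-\infty}^\infty dq\,\frac{2\pi e^2}{|q|+\kappa}\,\ln\left|1-\frac{2m\epsilon}{q^2}\right|.\tag{26}$$

At $|\epsilon|\ll\kappa^2/m$ the integral is dominated by $|q|\sim(m|\epsilon|)^{1/2}\ll\kappa$, where $W=1/\nu$. The remaining integral of the logarithm equals $2\pi(2m|\epsilon|)^{1/2}$ at $\epsilon<0$ and vanishes at $\epsilon>0$. Thus

$$\frac{\rho(\epsilon)-\rho(0)}{\rho(0)}=\frac12\sqrt{\frac{|\epsilon|}{\epsilon_F}}\;\Theta(-\epsilon),\tag{27}$$

where $\Theta$ is the step function. The coefficient depends neither on the electron charge nor on $\mathbf r_0$.

The wave vectors responsible for (27) greatly exceed $|\epsilon|/v$, which justifies the static limit. The dynamic terms of (12) add only $O(|\epsilon|/\epsilon_F)$, as they do at a straight edge, and the $q$ dependence of $W$ adds $O(|\epsilon|/v\kappa)$, both up to logarithms. The Hartree term is again smaller by $\kappa/k_F$. The walls must be perpendicular to within the Fresnel angle at the distance $v/|\epsilon|$, which is of order $(|\epsilon|/\epsilon_F)^{1/2}$.

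In conclusion, the zero-bias cusp at the edge of an ungated two-dimensional electron system has two parts. Charge spreading gives a slope fixed by $n/m$ alone. The Friedel oscillation gives a slope proportional to the backscattering amplitude and to the weight of normal incidence. In a dense gas their sum at a hard wall is three times the bulk cusp. At a right-angle corner the anomaly changes its exponent from 1 to 1/2 while keeping a universal coefficient.

---

[1] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

[2] K. A. Matveev, D. Yue, and L. I. Glazman, Phys. Rev. Lett. **71**, 3351 (1993).

[3] L. Shekhtman and L. I. Glazman, Phys. Rev. B **52**, R2297 (1995).

[4] T. V. Krishtop and K. E. Nagaev, arXiv:1206.1150.

[5] D. V. Khveshchenko and M. Reizer, Phys. Rev. B **57**, R4245 (1998).

[6] E. G. Mishchenko and A. V. Andreev, Phys. Rev. B **65**, 235310 (2002).

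[7] J. Rollbühler and H. Grabert, arXiv:cond-mat/0304592.

[8] A. V. Chubukov, D. L. Maslov, S. Gangadharaiah, and L. I. Glazman, Phys. Rev. B **71**, 205112 (2005).

[9] Yu. V. Nazarov, Sov. Phys. JETP **68**, 561 (1989); L. S. Levitov and A. V. Shytov, JETP Lett. **66**, 214 (1997); P. Kopietz, *Bosonization of Interacting Fermions in Arbitrary Dimensions* (Springer, 1997).

[10] L. S. Levitov, A. V. Shytov, and B. I. Halperin, arXiv:cond-mat/0005016.

[11] G.-L. Ingold and Yu. V. Nazarov, in *Single Charge Tunneling*, edited by H. Grabert and M. H. Devoret (Plenum, 1992).

[12] A. M. Rudin, I. L. Aleiner, and L. I. Glazman, Phys. Rev. B **55**, 9322 (1997).

[13] G. Zala, B. N. Narozhny, and I. L. Aleiner, Phys. Rev. B **64**, 214204 (2001).

[14] A. V. Chubukov and D. L. Maslov, arXiv:0704.3457.

[15] B. Lacroix-A-Chez-Toine, P. Le Doussal, S. N. Majumdar, and G. Schehr, arXiv:1706.03598.
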